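\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sL}{\mathring{\mathrm L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}

\title{Dually Lorentzian Operators via Antiderivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ross, S\"uss and Wannerer that a non-zero polynomial $s$ is dually Lorentzian precisely when $s(\partial_{x_1},\ldots,\partial_{x_n})$ preserves (strictly) Lorentzian polynomials. One binomial expansion reduces the theorem to the case $s=x_1+x_2$, which is a matter of linear algebra. The proof uses neither polarization nor the symbol theorem of Br\"and\'en and Huh, and the symbol theorem follows from it as a corollary.
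\end{abstract}

\maketitle

\section{Introduction}

The Lorentzian polynomials of Br\"and\'en-Huh \cite{BH} provide a multivariate form of log-concavity, and they owe much of their usefulness to the many linear operators that preserve them. Ross-S\"uss-Wannerer \cite{RSW} determined which differential operators with constant coefficients do so. Their answer involves the following class of polynomials. Throughout we write $x^{[\alpha]}=x^\alpha/\alpha!$.

\begin{definition}[\cite{RSW}]\label{def:dual}
Fix $\kappa\in\NN^n$. A polynomial $s=\sum_{\alpha\le\kappa}\lambda_\alpha x^\alpha$ is \emph{dually Lorentzian} if
$$s^\vee:=\sum_{\alpha\le\kappa}\lambda_\alpha\, x^{[\kappa-\alpha]}$$
is Lorentzian.
\end{definition}

Such an $s$ is necessarily homogeneous with non-negative coefficients. Our purpose is to give a simpler proof of \cite[Theorem 1.2]{RSW}, which reads as follows.

\begin{theorem}[Theorem \ref{thm:lorentzian}, Theorem \ref{thm:strict}]\label{thm:main}
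Let $s\in\RR[x_1,\ldots,x_n]$ be non-zero and put $\partial_s=s(\partial_{x_1},\ldots,\partial_{x_n})$. The following are equivalent.
\begin{enumerate}
\item $s$ is dually Lorentzian.
\item $\partial_sf$ is Lorentzian for every Lorentzian $f$.
\item $\partial_sf$ is strictly Lorentzian for every strictly Lorentzian $f$ with $\deg f\ge\deg s$.
\end{enumerate}
\end{theorem}

The degree condition in (3), which also appears in \cite[Theorem 6.4]{RSW}, only excludes the degrees in which $\partial_s$ is zero. We work with an arbitrary fixed $\kappa$, so the theorem also shows that Definition \ref{def:dual} does not depend on that choice.

The heart of the matter is that (1) implies (2), and here is the idea. The binomial theorem gives
\begin{equation}\label{eq:naive}
\prod_{i=1}^n(\partial_{x_i}+\partial_{y_i})^{\kappa_i}\big[f(x)\,s^\vee(y)\big]\Big|_{y=0}
=\sum_{\alpha\le\kappa}\binom{\kappa}{\alpha}\lambda_\alpha\,\partial^\alpha f.
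\end{equation}
If $f$ and $s^\vee$ are Lorentzian then so is the left side, and the right side would be $\partial_sf$ were it not for the binomial coefficients. We remove them by first integrating both $f$ and $s^\vee$ many times in each variable. Integration preserves the Lorentzian property, and it moves the binomial coefficients to the middle of a distant row of Pascal's triangle, where they are nearly equal. So after rescaling they disappear in the limit.

\subsection{Comparison with other work}
The proof in \cite{RSW} computes the symbol of $\partial_s$ and then invokes the symbol theorem \cite[Theorem 3.2]{BH}. That theorem is proved by polarizing polynomials and operators so as to reduce to the multi-affine case, following the method of Borcea-Br\"and\'en \cite{BB} for stable polynomials. The device in \eqref{eq:naive} of multiplying in separate variables, applying $\partial_{x_i}+\partial_{y_i}$ and restricting is taken from the multi-affine step of that proof, where all the binomial coefficients equal $1$. Our contribution is to replace polarization by the identity in Proposition \ref{prop:identity}, which we have not seen elsewhere. For strictly Lorentzian polynomials, \cite[\S6]{RSW} identifies the interior of the set of Lorentzian polynomials and proves that $\partial_s$ is surjective, hence open. We keep the idea of perturbing $f$, but one explicit perturbation takes the place of both steps.

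The preparatory lemmas in \S\ref{sec:operators} are known. That antiderivatives preserve the Lorentzian property is \cite[Lemma 7]{HMMS} and is part of \cite[Corollary 5.9]{RSW}. In both places it is derived from consequences of the symbol theorem. We check it directly from the definition, which allows us to reverse the order of deduction. Lemma \ref{lem:derivative} is a case of \cite[Corollary 2.11]{BH}, and the common hyperplane argument we use for it is that of Anari-Liu-Oveis Gharan-Vinzant \cite{ALOV}.

The only result we quote is Theorem \ref{thm:closure}, which says that the two standard definitions of Lorentzian polynomials agree. It belongs to the basic theory in \cite[\S2]{BH}, precedes the results on polarization and symbols, and is needed for the earlier proof as well.

Grund-Huh-Micha\l ek-S\"uss-Wang \cite{GHMSW} prove an analogue of Theorem \ref{thm:main} for volume polynomials by intersecting general translates of subvarieties, and deduce a symbol theorem from it. Antiderivatives appear there as cones over projective varieties. Their geometric argument does not apply to all Lorentzian polynomials, but we follow their order of deduction in \S\ref{sec:applications}.

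\subsection{Organization}
We fix notation in \S\ref{sec:preliminaries}, and in \S\ref{sec:operators} we check that four elementary operations preserve the Lorentzian property. The equivalence of (1) and (2) in Theorem \ref{thm:main} is proved in \S\ref{sec:dual}, and that of (1) and (3) in \S\ref{sec:strict}. The symbol theorem, which is not used in the proof, is recovered in \S\ref{sec:applications}.

\section{Preliminaries}\label{sec:preliminaries}

We let $\NN=\{0,1,2,\ldots\}$ and write $e_1,\ldots,e_n$ for the standard basis of $\RR^n$. Multi-indices are compared componentwise, and $|\alpha|=\sum_i\alpha_i$, $\alpha!=\prod_i\alpha_i!$ and $\binom{\gamma}{\beta}=\prod_i\binom{\gamma_i}{\beta_i}$. The support $\supp f\subset\NN^n$ is the set of exponents that occur in $f$. Note that $\partial^\beta x^{[\alpha]}$ equals $x^{[\alpha-\beta]}$ if $\beta\le\alpha$, and is zero otherwise. If $f$ is homogeneous of degree $d$, its \emph{quadratic derivatives} are the forms $\partial^\alpha f$ with $|\alpha|=d-2$. There are none if $d\le1$.

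\begin{definition}\label{def:lorentzian}\
\begin{enumerate}
\item A set $J\subset\NN^n$ is \emph{M-convex} if it has the exchange property: whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, some $j$ satisfies $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in J$.
\item A homogeneous polynomial is \emph{Lorentzian} if its coefficients are non-negative, its support is M-convex, and each of its quadratic derivatives has at most one positive eigenvalue.
\item A homogeneous polynomial of degree $d$ is \emph{strictly Lorentzian} if every monomial of degree $d$ has a positive coefficient and each quadratic derivative has signature $(+,-,\ldots,-)$.
\end{enumerate}
\end{definition}

In degrees $0$ and $1$ only the conditions on the coefficients have content, and the zero polynomial is Lorentzian. The set $\{\alpha\in\NN^n:|\alpha|=d\}$ is M-convex, so strictly Lorentzian polynomials are Lorentzian. We write $\mathrm H^d_n$ for the space of homogeneous polynomials of degree $d$ in $n$ variables, and $\sL^d_n\subset\mathrm L^d_n\subset\mathrm H^d_n$ for the strictly Lorentzian and the Lorentzian ones. The conditions defining $\sL^d_n$ are open.

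\begin{theorem}[{\cite[Theorem 2.25]{BH}}]\label{thm:closure}
The set $\mathrm L^d_n$ is the closure of $\sL^d_n$ in $\mathrm H^d_n$. In particular it is closed.
\end{theorem}

The number of positive eigenvalues of a quadratic form $q$ is the largest dimension of a subspace on which $q$ is positive definite. Thus it cannot increase when $q$ is restricted to a subspace, and we have the following standard facts.

\begin{lemma}\label{lem:hyperplane}
Let $q(v)=v^TAv$ with $A$ real and symmetric.
\begin{enumerate}
\item If $q\le0$ on a hyperplane, then $q$ has at most one positive eigenvalue.
\item If $q$ has at most one positive eigenvalue and $q(u)>0$, then $q\le0$ on the hyperplane $(Au)^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), every plane contains a non-zero vector of the hyperplane. For (2), if $v\in(Au)^\perp$ had $q(v)>0$, then $q$ would be positive definite on the plane spanned by $u$ and $v$.
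\end{proof}

\section{Elementary operations}\label{sec:operators}

For $\beta\in\NN^n$ the \emph{antiderivative} $I^\beta$ is the linear operator given by
$$I^\beta x^{[\alpha]}=x^{[\alpha+\beta]}.$$
It satisfies $\partial^\beta I^\beta f=f$ for every polynomial $f$.

\begin{lemma}\label{lem:antiderivative}
If $f$ is Lorentzian, then so is $I^\beta f$.
\end{lemma}
\begin{proof}
It is enough to treat $\beta=e_i$. The polynomial $F=I^{e_i}f$ has non-negative coefficients, and its support $e_i+\supp f$ is M-convex. Let $\partial^\alpha F$ be a quadratic derivative. If $\alpha_i>0$, it equals the quadratic derivative $\partial^{\alpha-e_i}f$ of $f$. If $\alpha_i=0$, it is divisible by $x_i$ and so vanishes on a hyperplane. In both cases it has at most one positive eigenvalue.
\end{proof}

Taking $f=1$ shows that $x^{[\beta]}$ is Lorentzian.

\begin{lemma}\label{lem:product}
Let $f(x)$ and $g(y)$ be Lorentzian polynomials in disjoint sets of variables. Then
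\begin{enumerate}
\item $f(x)g(y)$ is Lorentzian, and
\item $f|_{x_i=0}$ is Lorentzian in the remaining variables.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The support is $\supp f\times\supp g$, and the exchange property can be checked in each factor separately. A non-zero quadratic derivative $\partial^\alpha f\cdot\partial^\beta g$ is either a positive multiple of a quadratic derivative of $f$ or of $g$, or else a product of two linear forms. In the last case it vanishes on a hyperplane.

(2) The support is $\{\alpha\in\supp f:\alpha_i=0\}$, and an exchange between two such exponents never involves the index $i$. The quadratic derivatives are restrictions of quadratic derivatives of $f$.
\end{proof}

\begin{lemma}\label{lem:derivative}
If $f$ is Lorentzian, then so is $(\partial_{x_i}+\partial_{x_j})f$.
\end{lemma}
\begin{proof}
This is clear if the degree $d$ of $f$ is at most $2$, so let $d\ge3$. By Theorem \ref{thm:closure} we may assume that $f$ is strictly Lorentzian. Then all coefficients of $(\partial_{x_i}+\partial_{x_j})f\in\mathrm H^{d-1}_n$ are positive, so its support is M-convex.

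Let $|\alpha|=d-3$, and let $A$ and $B$ be the Hessians of $\partial_{x_i}\partial^\alpha f$ and $\partial_{x_j}\partial^\alpha f$. Each has positive entries and one positive eigenvalue. Moreover $Ae_j=Be_i$, since both vectors are the gradient of the linear form $\partial_{x_i}\partial_{x_j}\partial^\alpha f$. By Lemma \ref{lem:hyperplane}(2), $A$ and $B$ are negative semidefinite on the same hyperplane $(Ae_j)^\perp=(Be_i)^\perp$. Hence so is $A+B$, which is the Hessian of $\partial^\alpha(\partial_{x_i}+\partial_{x_j})f$, and Lemma \ref{lem:hyperplane}(1) finishes the proof.
\end{proof}

\section{Dually Lorentzian polynomials}\label{sec:dual}

In this section we express $\partial_s$ as a limit of compositions of the operations from \S\ref{sec:operators}. Fix $s=\sum_{\alpha\le\kappa}\lambda_\alpha x^\alpha$, and let $y=(y_1,\ldots,y_n)$ be a second set of variables.

\begin{proposition}\label{prop:identity}
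Let $f\in\RR[x_1,\ldots,x_n]$. For an integer $m\ge\max_i\kappa_i$ put $\mu=(m,\ldots,m)$ and
$$P_m:=\prod_{i=1}^n(\partial_{x_i}+\partial_{y_i})^{2m}\Big[(I^\mu f)(x)\cdot(I^{\mu-\kappa}s^\vee)(y)\Big]\bigg|_{y=0}.$$
Then
\begin{equation}\label{eq:identity}
P_m=\sum_{\alpha\le\kappa}\binom{2\mu}{\mu-\alpha}\lambda_\alpha\,\partial^\alpha f
\qquad\text{and}\qquad
\partial_sf=\lim_{m\to\infty}\binom{2m}{m}^{-n}P_m.
\end{equation}
\end{proposition}
\begin{proof}
Write $F=I^\mu f$ and $G=I^{\mu-\kappa}s^\vee=\sum_{\alpha\le\kappa}\lambda_\alpha y^{[\mu-\alpha]}$. By the binomial theorem,
$$P_m=\sum_{\beta\le2\mu}\binom{2\mu}{\beta}\,(\partial^{2\mu-\beta}F)(x)\,(\partial^\beta G)(0).$$
The number $(\partial^\beta G)(0)$ is zero unless $\beta=\mu-\alpha$ for some $\alpha\le\kappa$. In that case it equals $\lambda_\alpha$, and $\partial^{2\mu-\beta}F=\partial^{\mu+\alpha}I^\mu f=\partial^\alpha f$. This proves the first formula. The second follows because for each fixed $a\in\NN$,
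$$\binom{2m}{m-a}\Big/\binom{2m}{m}=\prod_{j=1}^a\frac{m-j+1}{m+j}\longrightarrow1\qquad\text{as }m\to\infty.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:lorentzian}
The polynomial $s$ is dually Lorentzian if and only if $\partial_sf$ is Lorentzian for every Lorentzian $f$.
\end{theorem}
\begin{proof}
Suppose that $s^\vee$ and $f$ are Lorentzian. Then $P_m$ is obtained from them by taking antiderivatives, multiplying in disjoint variables, applying operators $\partial_{x_i}+\partial_{y_i}$, and setting variables to zero. So $P_m$ is Lorentzian by Lemmas \ref{lem:antiderivative}, \ref{lem:product} and \ref{lem:derivative}. By \eqref{eq:identity}, the $P_m$ and $\partial_sf$ all lie in $\mathrm H_n^{\deg f-\deg s}$ (or are all zero), and $\partial_sf$ is a limit of positive multiples of the $P_m$. Hence $\partial_sf$ is Lorentzian by Theorem \ref{thm:closure}.

The converse holds, as in \cite{RSW}, because $x^{[\kappa]}$ is Lorentzian and $s^\vee=\partial_sx^{[\kappa]}$.
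\end{proof}

\section{Strictly Lorentzian polynomials}\label{sec:strict}

It remains to show that the quadratic derivatives of $\partial_sf$ cannot degenerate when $f$ is strictly Lorentzian. We do this by adding to $f$ a small multiple of a power of a linear form.

\begin{theorem}\label{thm:strict}
A non-zero polynomial $s$ is dually Lorentzian if and only if $\partial_sf$ is strictly Lorentzian for every strictly Lorentzian $f$ with $\deg f\ge\deg s$.
\end{theorem}
\begin{proof}
Let $s\neq0$ be dually Lorentzian of degree $k$, and let $f\in\sL^d_n$ with $d\ge k$. Since $s$ is non-zero with non-negative coefficients, all coefficients of $\partial_sf\in\mathrm H_n^{d-k}$ are positive. Let $q=\partial^\alpha\partial_sf$ be a quadratic derivative. Then $q(e_1)>0$, so by Theorem \ref{thm:lorentzian} the form $q$ has exactly one positive eigenvalue. We must show that it is non-degenerate.

Suppose that $v\ne0$ lies in the radical of $q$. Choose $w\in\RR^n_{>0}$ so that the linear form $\ell=\sum_iw_ix_i$ has $\ell(v)\ne0$. For small $\varepsilon>0$ the polynomial $f+\varepsilon\ell^d$ still lies in the open set $\sL^d_n$. By Theorem \ref{thm:lorentzian} the form
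$$\partial^\alpha\partial_s(f+\varepsilon\ell^d)=q+c\,\ell^2,\qquad\text{where } c=\varepsilon\,\frac{d!}{2}\,w^\alpha s(w)>0,$$
has at most one positive eigenvalue. However,
$$(q+c\,\ell^2)(ae_1+bv)=a^2q(e_1)+c\,\ell(ae_1+bv)^2>0\qquad\text{for all }(a,b)\neq(0,0),$$
so this form is positive definite on a plane. This contradiction shows that $\partial_sf$ is strictly Lorentzian.

For the converse, Theorem \ref{thm:closure} gives strictly Lorentzian polynomials $f_r$ of degree $|\kappa|\ge\deg s$ that converge to $x^{[\kappa]}$. By hypothesis each $\partial_sf_r$ lies in the closed set $\bigcup_{d\le|\kappa|}\mathrm L^d_n$. Hence so does the limit $\partial_sx^{[\kappa]}=s^\vee$.
\end{proof}

Theorems \ref{thm:lorentzian} and \ref{thm:strict} together prove Theorem \ref{thm:main}.

\section{Application to the symbol theorem}\label{sec:applications}

We close by deducing the result on which the original proof depends. Let $\RR_\kappa[x]$ be the span of the monomials $x^\alpha$ with $\alpha\le\kappa$, and let $z=(z_1,\ldots,z_p)$ be new variables. The \emph{symbol} of a linear map $T\colon\RR_\kappa[x]\to\RR[z]$ is
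$$\sym_T(z,x)=\sum_{\alpha\le\kappa}\binom{\kappa}{\alpha}T(x^\alpha)\,x^{\kappa-\alpha}=\kappa!\sum_{\alpha\le\kappa}T(x^{[\alpha]})\,x^{[\kappa-\alpha]}.$$

\begin{corollary}[{\cite[Theorem 3.2]{BH}}]
If $\sym_T$ is Lorentzian, then $T(f)$ is Lorentzian for every Lorentzian $f\in\RR_\kappa[x]$.
\end{corollary}
\begin{proof}
Write $f=\sum_{\alpha\le\kappa}c_\alpha x^{[\alpha]}$, and regard $s=\sum_{\alpha\le\kappa}c_\alpha x^{\kappa-\alpha}$ as a polynomial in $(z,x)$ of multi-degree at most $(0,\kappa)$. Then $s^\vee=f$, which is Lorentzian in $(z,x)$ by Lemma \ref{lem:product}(1). So Theorem \ref{thm:lorentzian} and Lemma \ref{lem:product}(2) show that
$$(\partial_s\sym_T)\big|_{x=0}=\kappa!\sum_{\alpha\le\kappa}c_\alpha T(x^{[\alpha]})=\kappa!\,T(f)$$
is Lorentzian.
\end{proof}

\end{document}
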